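# A fixed-point proof of Kawakita's index bound for threefold canonical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawakita proved that a canonical threefold has index $r\le 6$ at any closed point which is a crepant centre. We give a short proof with no singular Riemann–Roch formula, no baskets and no case analysis. A fixed-point computation on the index-one cover shows that $|1-e^{2\pi i/r}|\ge 1$.

## 1. Introduction

Let $X$ be a normal $\mathbb Q$-Gorenstein variety over an algebraically closed field of characteristic zero. The *index* of $X$ at a point $P$ is the least positive integer $r$ such that $rK_X$ is Cartier at $P$. A *crepant centre* is the centre on $X$ of an exceptional divisor of discrepancy zero.

**Theorem** (Kawakita [Kk, Theorem 1.1]). *Let $X$ be a threefold with canonical singularities, and let $P\in X$ be a closed point which is a crepant centre. Then the index $r$ of $X$ at $P$ is at most $6$.*

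The singularity need not be isolated or $\mathbb Q$-factorial.

**Previous work.** The theorem answers a question of Shokurov. It was known earlier, by classification, for cyclic quotient singularities [Mr, II] and for isolated cyclic quotients of hypersurface singularities [HT]. The bound is sharp: examples of index at most $4$ appear in [Kk], and Prokhorov [P] constructed examples of index $5$ and $6$.

To my knowledge, Kawakita's is the only previous proof of the general statement. It has three stages.

1. He extracts the crepant divisors one at a time. By successive round-ups along this tower, he builds a divisor with prescribed cohomology on a terminal model.
2. He compactifies and applies Reid's singular Riemann–Roch formula, obtaining equations for the basket of the model.
3. He solves one of these equations and finds thirteen types of solution, with $r\le 9$. He then tests their possible local weights against the other equations to exclude $r=8$ and $r=9$.

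**What is new.** Our contribution is the proof. We keep Kawakita's idea of using an exceptional divisor with the cohomology of a point, and replace each of the three stages.

1. The divisor is defined directly, as the divisorial part of the scheme-theoretic fibre on the index-one cover. One sequence of flops makes its negative nef.
2. We compute the trace of a generator of the covering group on its cohomology. Terminal points of index less than $r$ do not contribute.
3. Taking imaginary parts turns the resulting identity into a sum of positive terms equal to $1$. A single term of that sum gives $r\le6$.

The third step is the main point, since it replaces the whole numerical classification by a few lines. Fixed-point formulas themselves are a classical tool in this subject. In particular, Reid derives his formula from equivariant Riemann–Roch and the classification of terminal singularities [R, §§8–10].

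## 2. Standard facts

We use the following results over $\mathbb C$, together with the basic properties of index-one covers [KM, §5.2]. No result of [Kk] is used.

**(A) Minimal models** [KM, Chapter 6]. A quasi-projective canonical threefold $X$ has a *terminalization*: a projective birational morphism $f\colon Y\to X$ with $Y$ terminal and $\mathbb Q$-factorial and $K_Y=f^*K_X$. For an effective divisor $D$ on $Y$ and a small rational $\varepsilon>0$, the $(K_Y+\varepsilon D)$-MMP over $X$ can be run and terminates.

**(B) Kawamata–Viehweg vanishing** [KMM, Theorem 1-2-5, Remark 1-2-6]. Let $\pi\colon W\to V$ be projective and birational, with $W$ terminal. If $L$ is Cartier and $L-K_W$ is $\pi$-nef, then $R^i\pi_*\mathcal O_W(L)=0$ for $i>0$.

**(C) Terminal threefold singularities.** These are isolated, and their index-one covers are terminal. At a terminal point of index one, every $\mathbb Q$-Cartier Weil divisor is Cartier [Km, Lemma 5.1]. At a terminal point of index $r\ge5$, the index-one cover is analytically and equivariantly isomorphic to a germ
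$$
\{xy=\varphi(z^r,t)\}\subset(\mathbb C^4,0),
$$
where $\mu_r$ acts on $(x,y,z,t)$ with weights $(a,-a,1,0)$ and $\gcd(a,r)=1$. See [Mo] and [R, (5.2), (6.1)]. A smooth cover corresponds to $\varphi=t$.

**(D) Localization.** Let $G=\mu_r$ act on a quasi-projective scheme $T$, and fix a generator $\zeta$ of $G$. Put
$$
K(T)=G_0^G(T)\otimes_{R(G)}\mathbb C .
$$
Here $G_0^G(T)$ is the Grothendieck group of equivariant coherent sheaves, and the representation ring $R(G)$ maps to $\mathbb C$ by the trace of $\zeta$. Thus twisting a sheaf by the character of weight $c$ multiplies its class by $\zeta^c$.

Thomason's localization theorem says that the push-forward $K(T^G)\to K(T)$ is an isomorphism; see [T], or [EG, Theorem 3.3(a)] for this form. No smoothness is required. We need only the following case:

> If $T^G$ is finite, then the classes $[Q]$ of the structure sheaves of the reduced fixed points form a basis of $K(T)$.

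## 3. Proof of the theorem

The index and the discrepancies are unchanged by extensions of algebraically closed fields. By the Lefschetz principle we may therefore work over $\mathbb C$. We may assume $r\ge5$. Shrink $X$ so that it is affine and $rK_X\sim0$.

Let $V\to X$ be the index-one cover, with cyclic group $G$ of order $r$. There is a single point $o\in V$ over $P$; let $\mathfrak m\subset\mathcal O(V)$ be its ideal. The sheaf $\omega_V$ has a generator $\sigma$ on which $G$ acts by a faithful character, and $\sigma^r$ trivializes $rK_X$. We identify $G$ with $\mu_r$ by this character. An eigenfunction has *weight* $c$ if each $\zeta\in\mu_r$ multiplies it by $\zeta^c$.

### Step 1. A divisor with the cohomology of a point

Take a terminalization $f\colon Y\to X$. Let $q\colon W\to Y$ be the normalization of $Y$ in $\mathbb C(V)$, and let $\pi\colon W\to V$ be the induced equivariant projective birational morphism.

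Since $K_Y=f^*K_X$, the form $\sigma^r$ also trivializes $rK_Y$, and $q$ is the associated cyclic cover. So, analytically near any $w\in W$, the map $q$ is the index-one cover of $(Y,q(w))$, with group the stabilizer of $w$. By (C), $W$ is terminal and $G$ acts freely outside a finite set. Moreover, $\sigma$ generates $\omega_W$.

Define
$$
F=\sum_E\operatorname{ord}_E(\mathfrak m)\,E,
$$
where $E$ runs over the prime divisors of $W$. This is an effective invariant divisor supported in $\pi^{-1}(o)$.

We have $F\neq0$. Indeed, a crepant divisor with centre $P$ has discrepancy zero over the terminal variety $Y$, so it is a divisor on $Y$. Its preimage in $W$ maps to $o$. This is the only use of the hypothesis that $P$ is a crepant centre.

Since $q$ is étale in codimension one, $F=q^*B$ for a Weil divisor $B$ on $Y$. Thus $F$ is $\mathbb Q$-Cartier, and hence Cartier by (C). We regard $F$ as a projective, possibly non-reduced, scheme.

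**Lemma 1.** *For a suitable choice of $Y$, we have $H^0(F,\mathcal O_F)=\mathbb C$ and $H^i(F,\mathcal O_F)=0$ for $i>0$.*

*Proof.* Choose nonzero eigenfunctions $u_1,\dots,u_n$ generating $\mathfrak m$, and write
$$
\operatorname{div}_W(u_j)=F+q^*D_j .
$$
By the definition of $F$, the $D_j$ are effective and no prime divisor lies in all of them. Since $u_j^r$ is a function on $Y$, we have $D_j\sim_{\mathbb Q}-B$ for every $j$. An $f$-contracted curve that is negative on $D_1$ therefore lies in every $D_j$, so such curves do not cover a divisor.

It follows that a step of the $(K_Y+\varepsilon D_1)$-MMP over $X$ can only be a flop. A flop is an isomorphism in codimension one and preserves discrepancies. It thus produces another terminalization, whose divisors $B$ and $D_j$ are the strict transforms of the old ones, and the same argument applies again. By (A), we reach a terminalization on which $-B$ is $f$-nef.

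For this choice, $-F$ is $\pi$-nef. Since $K_W\sim0$ and $V$ is affine, (B) gives
$$
H^i(W,\mathcal O_W)=H^i(W,\mathcal O_W(-F))=0\qquad(i>0).
$$
The ideal $H^0(W,\mathcal O_W(-F))$ of $H^0(W,\mathcal O_W)=\mathcal O(V)$ contains $\mathfrak m$. It does not contain $1$, because $F\ne0$, so it equals $\mathfrak m$. The lemma now follows from the exact sequence $0\to\mathcal O_W(-F)\to\mathcal O_W\to\mathcal O_F\to0$. ∎

We fix this choice of $Y$.

### Step 2. The fixed-point identity

**Lemma 2.** *For each of the finitely many fixed points $Q\in F^G$ there are integers $m_Q$, $a_Q$, $c_Q$, with*
$$
m_Q\ge1,\qquad \gcd(a_Q,r)=1,\qquad 0\le c_Q\le r-1,
$$
*such that every primitive $r$-th root of unity $\zeta$ satisfies*
$$
\sum_{Q\in F^G}\frac{m_Q}{|1-\zeta^{a_Q}|^2}\cdot\frac{1-\zeta^{c_Q}}{1-\zeta}=1. \tag{1}
$$

*Proof.* We first define the integers. Let $Q\in F^G$. Then $Y$ has index $r\ge 5$ at $q(Q)$, so $(W,Q)$ has the form $xy=\varphi(z^r,t)$ given in (C). The local generator $dx\wedge dz\wedge dt/x$ of $\omega_W$ has the same character as $z$. It also has the same character as $\sigma$, since both span the fibre of $\omega_W$ at $Q$. With our identification $G=\mu_r$, the weights are therefore $(a_Q,-a_Q,1,0)$ for some $a_Q$ prime to $r$.

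The $t$-axis is pointwise fixed, so it is not contained in $W$. Hence $\varphi(0,t)$ vanishes at $0$ to a finite order $m_Q\ge1$. Thus $x,y,z$ is a regular sequence on the hypersurface germ $(W,Q)$. Its quotient ring is $\mathbb C[t]/(t^{m_Q})$, on which $G$ acts trivially.

Replace $x,y,z$ by algebraic eigenfunctions of the same weights that agree with them to high order at $Q$. By Nakayama's lemma, this does not change the ideal they generate. The ideal of $F$ at $Q$ is invariant and principal, so it is generated by an eigenfunction $h$. Let $c_Q$ be the weight of $h$.

Choose an invariant affine neighbourhood $U\subset W$ of $Q$ on which $x,y,z,h$ are regular and $h$ defines $F$. Shrink it so that it contains no other fixed point and no other common zero of $x,y,z$.

Now fix $\zeta$. By (D), we can write
$$
[\mathcal O_F]=\sum_{Q\in F^G}\ell_Q\,[Q]\quad\text{in }K(F),\qquad \ell_Q\in\mathbb C.
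$$
Apply the linear functional $[\mathcal F]\mapsto\sum_i(-1)^i\operatorname{tr}\bigl(\zeta\mid H^i(F,\mathcal F)\bigr)$. By Lemma 1, we obtain
$$
\sum_{Q\in F^G}\ell_Q=1 .
$$

To compute $\ell_Q$, push forward to $W$ and restrict to $U$. The Koszul resolutions for $h$ and for $x,y,z$ give, in $K(U)$,
$$
\begin{aligned}
\ell_Q[Q]&=[\mathcal O_U/(h)]=(1-\zeta^{c_Q})\,[\mathcal O_U],\\
m_Q[Q]&=[\mathcal O_U/(x,y,z)]=(1-\zeta^{a_Q})(1-\zeta^{-a_Q})(1-\zeta)\,[\mathcal O_U].
\end{aligned}
$$
By (D), $[Q]\ne0$ in $K(U)$. Comparing the two lines shows that $\ell_Q$ is the term indexed by $Q$ in (1). ∎

### Step 3. Positivity

Put $\theta=\pi/r$, and first take $\zeta=e^{2i\theta}$ in (1). For an integer $c$,
$$
\frac{1-\zeta^c}{1-\zeta}=e^{i(c-1)\theta}\,\frac{\sin c\theta}{\sin\theta}.
$$
The imaginary part of this number is zero for $c=0,1$ and strictly positive for $2\le c\le r-1$. The factors $m_Q/|1-\zeta^{a_Q}|^2$ are positive, and the right side of (1) is real. Hence every $c_Q$ is $0$ or $1$.

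The integers $c_Q$ do not depend on $\zeta$. So, for *every* primitive $r$-th root of unity $\zeta$, identity (1) reads
$$
\sum_{Q:\ c_Q=1}\frac{m_Q}{|1-\zeta^{a_Q}|^2}=1. \tag{2}
$$
This sum is nonempty, and each of its terms is at most $1$. Pick a point $Q$ occurring in it. Since $a_Q$ is prime to $r$, we can choose a primitive $\zeta$ with $\zeta^{a_Q}=e^{2\pi i/r}$. Then
$$
4\sin^2\frac{\pi}{r}=|1-e^{2\pi i/r}|^2\ \ge\ m_Q\ \ge\ 1 .
$$
Therefore $\sin(\pi/r)\ge\frac12$, and $r\le6$. ∎

## 4. Relation to Kawakita's equations

Identity (1) corresponds to the Fourier coefficients, at the primitive $r$-th roots of unity, of the periodic Riemann–Roch identity in [Kk, §3]. Basket points of smaller index contribute functions of smaller period, whose Fourier coefficients at these roots vanish. This explains why the bound can be proved without determining the basket. We do not reprove the finer list of baskets in [Kk, §4], which the theorem does not require.

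In the two largest cases, (2) can be solved at sight.

- For $r=6$, every denominator is $1$. So exactly one point occurs, and it has $m_Q=1$.
- For $r=5$, the values of $|1-\zeta^a|^{-2}$ are $(5\pm\sqrt5)/10$. So exactly two points occur, both with $m_Q=1$. One has $a_Q\equiv\pm1$ and the other has $a_Q\equiv\pm2 \pmod 5$.

These agree with the points of index $6$ and $5$ in Kawakita's list.
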